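# Channel Capacity under Channel-Blind Pointwise Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, to first order, the capacity lost when an analog Gaussian channel of bandwidth $W$ is sampled at a rate $f_s\le W$ by a sampler that knows nothing about the channel and performs no analog processing. We construct a single sampling set, a bounded perturbation of the uniform grid of rate $f_s$, that works for every frequency-selective channel and every power. Its capacity is within $\log(W/f_s)+\log\log(eW/f_s)+14$ nats per sample of the capacity of the best filter bank designed for that channel. Every channel-blind linear sampler loses at least $\log(W/f_s)$, so filter banks and modulators bring no first-order gain over irregular sampling alone. In contrast, every sub-Nyquist pattern on the Nyquist grid, including every multicoset pattern, has unbounded loss. The main tool is a Szegő-type lower bound for covariance determinants of irregular samples, which holds uniformly over all measurable spectra at exactly the Landau rate.

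## I. Introduction

Shannon's water-filling formula presumes that the receiver sees the entire channel output. A wideband receiver often cannot, because its converters run at a rate $f_s$ far below the bandwidth $W$. The achievable data rate then depends on how the samples are taken.

Chen, Eldar and Goldsmith [1], [2] studied samplers that may be designed for the channel. They showed that the best time-preserving sampler filters out the $f_s$ hertz of highest SNR, and that irregular sampling adds nothing once such filters are available. In [3] they considered samplers that are fixed before the channel is revealed. For flat channels made of finitely many equal subbands, they found that banks of random analog modulators are minimax optimal, with a high-SNR loss of $\log(W/f_s)+O(1)$ per sample at the Landau rate. They left open the extension beyond such multiband channels.

Sampling theory has long sought to dispense with analog processing, through jittered [5], multicoset [6], multirate [7] and random periodic [8] patterns. Stable recovery of signals with spectrum $S$ requires a rate of at least the measure of $S$ [4]. Olevskii and Ulanovskii [9] showed that one sampling set can be stable for all compact spectra of smaller measure, but not for all open ones; quasicrystals are examples of such sets [10]. Bertolini, Florit-Simon, Liehr and Taylor [11] recently found sets that give uniqueness for all measurable spectra of smaller measure. None of these results bounds the effect of noise uniformly over spectra. To our knowledge, it was not known whether any pointwise sampler has a capacity loss that stays bounded over all channels and powers.

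In this paper, we show that such a sampler exists and that its loss is optimal to first order among all channel-blind linear samplers. We also show that for $f_s<W$ it cannot lie on the Nyquist grid.

Several ideas in the proofs come from elsewhere. Kozma and Nitzan [12] decompose a spectrum according to its aliasing multiplicity, Nazarov [13] averages over a random lattice spacing, and Mahler [14] bounds coefficients by Jensen's formula. We also use Gurvits's theorem on mixed discriminants [15] and Roth's variance argument for arithmetic progressions [16].

## II. Sampled Channel Capacity

### A. System Model

We work in complex baseband with natural logarithms. We write $e(x)=\exp(2\pi ix)$, $\mu$ for Lebesgue measure, and $|A|$ for cardinality. The channel output is
$$r(t)=h(t)*x(t)+\eta(t).$$
The frequency response $H$ is any bounded measurable function that vanishes outside $[0,W]$. The noise is circularly symmetric Gaussian, with spectral density $1$ on $[0,W]$ and $0$ elsewhere. Apart from this fixed band limit there is no preprocessing: the receiver records $r(t)$ for $t$ in a sampling set $\Lambda$.

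The transmitter and the decoder know $H$ and $\Lambda$. The set $\Lambda$ may depend only on $W$ and $f_s$.

### B. Sampling Rate

**Definition 1 (Sampling Rate).** A set $\Lambda$ has rate $f_s$ if $|\Lambda\cap[z,z+T]|/T\to f_s$ as $T\to\infty$, uniformly in $z$.

This is the uniform Beurling density used in [1]. We assume $0<f_s\le W$.

### C. Capacity Definition

The sampled capacity is
$$C(\Lambda;H,P)=\liminf_{T\to\infty}\frac1T\sup I\big(x;\{r(t)\}_{t\in\Lambda\cap[0,T]}\big),$$
where the supremum is over inputs supported in $[0,T]$ with $\mathbb E\int|x|^2\le PT$. Our benchmark is the capacity under channel-optimized sampling found in [1], in complex form:
$$C_{\rm u}(H,P)=\sup_{S,\,p}\int_S\log\big(1+p(f)|H(f)|^2\big)\,df .$$
Here $S\subset[0,W]$ satisfies $\mu(S)=f_s$, and $p\ge0$ satisfies $\int p\le P$.

**Definition 2 (Regret).** The regret of $\Lambda$, in nats per sample, is
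$$\mathcal R(\Lambda)=\sup_{H,P}\frac{C_{\rm u}(H,P)-C(\Lambda;H,P)}{f_s}.$$

Rescaling time shows that the problem depends only on the ratio $W/f_s$.

## III. Capacity Analysis

We repeatedly use the standard bound
$$\big|\log\det(\varepsilon\mathbf I+K)-\log\det(\varepsilon\mathbf I+K')\big|\le\|K-K'\|_1/\varepsilon \tag{1}$$
for positive semidefinite $K,K'$, where $\|\cdot\|_1$ is the trace norm.

### A. Upper Bounds on Sampled Channel Capacity

**Theorem 1 (Converse).** *Every sampling set of rate $f_s$ has $\mathcal R(\Lambda)\ge\log(W/f_s)$. The same holds for every sampler that outputs $(f_s+o(1))T$ bounded linear functionals of $r$ in time $T$, chosen independently of $H$.*

This loss is due to noise folding: a blind sampler collects noise from the whole band. A corresponding bound for periodic samplers appears in [3].

*Proof.* Let $\beta=f_s/W$ and $\rho=P/f_s$. The $n$ functionals span a subspace of $L^2[0,W]$, with orthogonal projection $Q_T$. For $H=1_S$, the whitened channel has power gains $\lambda_1,\dots,\lambda_n$ whose sum is $\operatorname{tr}(Q_T1_SQ_T)$.

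Let $S$ be a uniformly random cyclic shift of $[0,f_s]$ within $[0,W]$. The mean of this trace is at most $\beta n$. By Fatou's lemma, some fixed $S$ has $\liminf_T n^{-1}\sum\lambda_k\le\beta$.

For $a>0$ we have $1+p\lambda\le(p+a)(\lambda+1/a)$. Concavity of the logarithm therefore bounds the rate of every power allocation:
$$C\le f_s\log\big((\rho+a)(\beta+1/a)\big).$$
Take $a=\sqrt\rho$, compare with $C_{\rm u}=f_s\log(1+\rho)$, and let $\rho\to\infty$. ∎

Patterns on the Nyquist grid do much worse.

**Theorem 2 (Converse for the Nyquist Grid).** *Let $\Lambda\subset W^{-1}\mathbb Z$ have rate $f_s=\beta W$, with $0<\beta<1$. For every $\rho\ge e-1$ there is a finite union of intervals $S$ with $\mu(S)=f_s$ such that, for $H=1_S$ and $P=\rho f_s$,*
$$C_{\rm u}(H,P)-C(\Lambda;H,P)\ge W\Big(\frac{\beta(1-\beta)}{32}\log\log(1+\rho)-6\Big).$$
*In particular, $\mathcal R(\Lambda)=\infty$.*

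The pattern may be periodic or not. A comb-shaped channel sees $\Lambda$ along arithmetic progressions, and no subset of the grid of density $\beta$ is evenly spread along all of them. The proof is in the Appendix.

### B. Achievability

**Theorem 3 (Achievability).** *For every $W\ge f_s$ there is a set $\Lambda=\{t_n\}$ with $\sup_n|t_n-n/f_s|<\infty$ and*
$$\mathcal R(\Lambda)\le\log\frac W{f_s}+\log\log\frac{eW}{f_s}+14 .$$

Together with Theorem 1, this shows that the minimax regret is $(1+o(1))\log(W/f_s)$ as $W/f_s\to\infty$, whether or not linear preprocessing is allowed.

For the rest of this section we normalize $f_s=1$ and put $L=\log\log(eW)+14$. For a spectral density $\Phi$ on $[0,W]$, define
$$K_T(\Phi)=\Big[\int_0^W\Phi(f)\,e\big(f(t-t')\big)\,df\Big]_{t,t'\in\Lambda\cap[0,T]} .$$
Theorem 3 rests on the following analogue of Szegő's theorem.

**Theorem 4 (Determinant Bound).** *For every $W\ge1$ there is a set $\Lambda=\{t_n\}$ with $\sup_n|t_n-n|<\infty$ and the following property. For every bounded measurable $\Phi\ge0$, every measurable $S\subset[0,W]$ with $\mu(S)=1$, and every $\varepsilon>0$,*
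$$\liminf_{T\to\infty}\frac1T\log\det\big(\varepsilon\mathbf I+K_T(\Phi)\big)\ge\int_S\log\Phi(f)\,df-L .$$

*Proof of Theorem 3.* Fix $H$, $S$ and $p$. By monotone convergence we may take $p$ bounded. Let $x'$ be stationary Gaussian with spectral density $p$, and transmit $x=x'1_{[0,T]}$.

Let $v$ and $v'$ be the sample vectors of $h*x$ and $h*x'$. Since $h\in L^2$,
$$\mathbb E\|v-v'\|^2\le\|p\|_\infty\sum_{t\in\Lambda\cap[0,T]}\int_{u\notin[0,T]}|h(t-u)|^2du=o(T).$$
Also $\mathbb E\|v'\|^2=O(T)$. By Cauchy–Schwarz, the covariances of $v$ and $v'$ differ by $o(T)$ in trace norm.

Adding independent noise of variance $\varepsilon$ to each sample can only reduce the mutual information. By (1), the mutual information is therefore at least
$$\log\det\big(\varepsilon\mathbf I+K_T(1+p|H|^2)\big)-\log\det\big(\varepsilon\mathbf I+K_T(1)\big)-o(T).$$
By Hadamard's inequality, the second logarithm is at most $(T+O(1))\log(W+\varepsilon)$. Apply Theorem 4 to the first and let $\varepsilon\to0$. This gives $C\ge\int_S\log(1+p|H|^2)-L-\log W$. ∎

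The sampler behind Theorem 4 can be understood in terms of aliasing. A uniform branch resolves one frequency from each alias class. Suppose its rate is random, and about $1/m$ of the measure of the spectrum not yet resolved. Then, on average, all but a fraction $O(1/m)$ of its classes are occupied. A small jitter lets the branch trade each empty class for an extra frequency from another class, at a cost of $O(\log(Wm))$ per trade. Dividing the samples among branches costs $\log m+O(1)$ per sample. Taking $m$ of order $\log(eW)$ gives $L$.

**Construction.** Put
$$m=\lceil400\log(eW)\rceil,\qquad G=\lceil2m\log m\rceil+2 .$$
A block of large integer length $N$ contains $N$ samples, divided among $G$ branches of sizes $q_1,\dots,q_G$. Start with $n_0=N$, and draw $U_g$ uniformly from
$$\Big[\frac{n_{g-1}}{2m},\frac{n_{g-1}}m\Big]\ \text{ if } g\le G-2,\qquad\Big[\frac{n_{G-2}}3,\frac{2n_{G-2}}3\Big]\ \text{ if } g=G-1 .$$
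Set $q_g=\lfloor U_g\rfloor$ and $n_g=n_{g-1}-q_g$, and finally $q_G=n_{G-1}$.

A branch of size $q$ consists of the points
$$x_j=\tau+\frac jq+s\,d_j\pmod 1,\qquad 0\le j<q, \tag{2}$$
where
$$d_j=\cos\psi_j,\qquad s=\delta(\cos\varphi+\xi\sin\varphi),\qquad\delta=\frac1{8WN}.$$
Here $\tau$ is uniform on $[0,1)$, the angles $\varphi$ and $\psi_j$ are uniform, and $\xi$ is standard Cauchy. These variables are independent, and are drawn afresh for each branch. A block that starts at time $T_0$ samples at the times $T_0+Nx_j$, for all its branches.

The set $\Lambda$ consists of the negative integers and of consecutive independent blocks of lengths $N_*,N_*+1,\dots$, starting at time $0$. The constant $N_*$ is large and depends only on $W$. In each block we condition on the event that $|\xi|\le Gm$ in all branches.

Each branch is then a cyclic arithmetic progression whose points are displaced by a bounded time. Since each block holds exactly $N$ samples, $|\Lambda\cap[0,T]|=T+O(1)$. Hence $\sup_n|t_n-n|<\infty$.

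### C. Proof of Theorem 4

We first treat one block with discrete frequencies, and then pass to arbitrary spectra. For a finite set $A\subset\mathbb Z$ and a list $X$ of $|A|$ real points, write
$$D(A;X)=\det[e(kx)]_{x\in X,\,k\in A}.$$
The empty determinant is $1$. All logarithms averaged below are bounded above, so Fubini's theorem applies.

Given $q$, let $\nu_a$ be the number of elements of $A$ in the residue class $a$ modulo $q$. Define the number of collisions and the variance by
$$\kappa_q(A)=\sum_a\binom{\nu_a}2,\qquad V_q(A)=\sum_a\Big(\nu_a-\frac{|A|}q\Big)^2 .$$
The *rank* of $k\in A$ is the number of smaller elements of $A$ in its class. For $q\le|A|$, let $B_q(A)$ consist of the first $q$ elements of $A$ in the lexicographic order of $(\operatorname{rank}k,\,k)$.

**Lemma 1 (Choice of Frequencies).** *Let $B=B_q(A)$ and $w=|A|/q$.*

*(a) Among the $q$-element subsets $B'\subset A$, the pair $\big(\kappa_q(B'),\sum_{k\in B'}k\big)$ is lexicographically minimized by $B$ and by no other subset.*

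*(b) If $w\ge2$, then $\kappa_q(B)\le\frac92V_q(A)/w^2$.*

*Proof.* (a) Call a subset *initial* if it takes the smallest elements from each class. Replacing a non-initial subset by the initial one with the same class sizes preserves $\kappa_q$ and strictly lowers the sum. For an initial subset, $\kappa_q$ equals the sum of the ranks. The set $B$ is initial, and it is the unique lexicographic minimizer of $\sum_{k\in B'}(\operatorname{rank}k,\,k)$.

(b) By (a), it suffices to exhibit one good subset. Write $V=V_q(A)$ and let $E$ be the number of empty classes, so that $E\le V/w^2$.

If at least $E$ classes have $\nu_a\ge2$, take one element from every nonempty class and a second element from $E$ of them. This gives $E$ collisions.

Otherwise, more than $q/2$ classes have $\nu_a\le1$. Hence $V\ge\frac q2(w-1)^2\ge qw^2/8$. The expected number of collisions in a uniformly random $q$-element subset is then at most
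$$\frac1{2w^2}\sum_a\nu_a^2=\frac12\Big(\frac V{w^2}+q\Big)\le\frac{9V}{2w^2}.\qquad∎$$

The next lemma is the core of the argument. It uses the following result.

**Fact (Gurvits [15, Theorem 4.1]).** *Let $M_1,\dots,M_q$ be positive semidefinite Hermitian $q\times q$ matrices with $\operatorname{tr}M_j=1$ and $\sum_jM_j=\mathbf I$. Then their mixed discriminant, the coefficient of $y_1\cdots y_q$ in $\det\sum_jy_jM_j$, is at least $q!/q^q$.*

**Lemma 2 (One Branch).** *Let $A\subset[0,WN]\cap\mathbb Z$ and $1\le q\le|A|$. Put $B=B_q(A)$ and $\kappa=\kappa_q(B)$. Let $X$ be the random branch (2), with $\xi$ unconditioned, and let $Y$ be any fixed list of $|A|-q$ real points. Then*
$$\mathbb E\log|D(A;X\cup Y)|^2\ge\log|D(A\setminus B;Y)|^2+q\log q-3q-2\kappa\log\frac{4WN}q .$$

*Proof.* **Step 1: expansion in $s$.** Fix $\tau$ and $d=(d_j)$, and regard $F(s)=D(A;X\cup Y)$ as an entire function of $s$. Laplace expansion along the rows of $X$ gives
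$$F(s)=\sum_{B'\subset A,\ |B'|=q}\pm\,e\Big(\tau\sum_{k\in B'}k\Big)\det\big[e(kj/q)\,e(ksd_j)\big]_{j,\,k\in B'}\;D(A\setminus B';Y).$$

Let $k_0<k_1<\cdots$ be the $b_a$ elements of $B'$ in class $a$. Their columns share the factor $e(aj/q)$. Replace the $\ell$th of these columns by the divided difference of $k\mapsto e(ksd_j)$ at $k_0,\dots,k_\ell$, times this shared factor. The divided difference equals $(2\pi isd_j)^\ell/\ell!+O(s^{\ell+1})$. The replacement extracts from the determinant the factor $\prod_{\ell'<\ell}(k_\ell-k_{\ell'})\ge q^\ell\,\ell!$.

The minor of $B'$ therefore equals
$$\gamma_{B'}\,\Delta_{B'}(d)\,s^{\kappa_q(B')}+O\big(s^{\kappa_q(B')+1}\big),$$
where
$$|\gamma_{B'}|\ge(2\pi q)^{\kappa_q(B')},\qquad\Delta_{B'}(d)=\det\big[e(aj/q)\,d_j^{\,\ell}\big]_{j,\ (a,\ell):\,0\le\ell<b_a}.$$

By Lemma 1(a), $F(s)=\Gamma(\tau,d)s^\kappa+O(s^{\kappa+1})$, where $\Gamma$ is a polynomial in $e(\tau)$. By the same lemma, the lowest power of $e(\tau)$ that can occur in $\Gamma$ comes from $B$ alone. Its coefficient is $\pm\gamma_B\Delta_B(d)D(A\setminus B;Y)$.

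**Step 2: averaging over $s$ and $\tau$.** We have $|F(s)|\le\text{const}\cdot\exp(\sigma|\operatorname{Im}s|)$ with $\sigma=2\pi qWN$. The Poisson–Jensen inequality in the upper or lower half-plane gives
$$\log|F(z)|\le\mathbb E_\xi\log|F(\operatorname{Re}z+\xi\operatorname{Im}z)|+\sigma|\operatorname{Im}z| .$$
Average this over $z=\delta e^{i\varphi}$, and apply Jensen's formula to $F(z)/z^\kappa$. Since $2\sigma\delta/\pi=q/2$, we obtain
$$\mathbb E_s\log|F(s)|\ge\log|\Gamma(\tau,d)|+\kappa\log\delta-q/2 .$$
Jensen's formula in the variable $e(\tau)$ then yields
$$\mathbb E_{\tau,s}\log|F(s)|^2\ge\log|D(A\setminus B;Y)|^2+\log|\Delta_B(d)|^2+2\kappa\log(2\pi q\delta)-q. \tag{3}$$

**Step 3: averaging over $d$.** Write $\Delta_B(d)=\sum_\alpha c_\alpha d^\alpha$. Every exponent vector $\alpha$ that occurs is a rearrangement of one fixed list, the column exponents $\ell$, whose sum is $\kappa$. There are at most $\binom{\kappa+q-1}{\kappa}\le2^{\kappa+q}$ such vectors.

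Let $z_j$ be independent and uniform on the unit circle. Put $v_j=(e(aj/q)z_j^\ell)_{(a,\ell)}$ and $M_j=q^{-1}\mathbb E\,v_jv_j^*$. Then $\operatorname{tr}M_j=1$ and $\sum_jM_j=\mathbf I$. The mixed discriminant is multilinear, and its value at $(v_jv_j^*)_j$ is $|\Delta_B(z)|^2$. Parseval's identity and Gurvits's theorem give
$$\sum_\alpha|c_\alpha|^2=\mathbb E|\Delta_B(z)|^2\ge q^q\cdot\frac{q!}{q^q}\ge(q/e)^q .$$
Hence some $\alpha$ has $|c_\alpha|^2\ge(q/2e)^q\,2^{-\kappa}$.

Order the variables so that this $\alpha$ is nonincreasing. Then $d^\alpha$ is the lexicographically leading monomial of $\Delta_B$. For every complex $z$ we have $\mathbb E\log|\cos\psi-z|\ge-\log2$. Thus a polynomial of degree $n$ with leading coefficient $c$, evaluated at $\cos\psi$, has mean log-modulus at least $\log|c|-n\log2$. Applying this to one variable at a time gives
$$\mathbb E\log|\Delta_B(d)|^2\ge\log|c_\alpha|^2-2\kappa\log2\ge q\log\frac q{2e}-3\kappa\log2 .$$
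Insert this into (3). The lemma follows because $1+\log(2e)<3$ and $2^{3/2}\cdot8/(2\pi)<4$. ∎

A *run* is a set of consecutive integers.

**Lemma 3 (Random Rate).** *Let $A\subset[0,WN]$ be a union of at most $R$ runs. Let $U$ be uniform on $[u_0,2u_0]$ with $u_0\ge cN$, and let $q$ be a random integer with $|q-U|\le1$. Then, for large $N$,*
$$\mathbb E\,V_q(A)\le2|A|+O(1),$$
*where the constant depends only on $R$, $W$ and $c$.*

*Proof.* Let $\chi$ be the indicator function of $A+[0,1)$. For real $u>0$ put
$$V(u)=\int_0^u\Big(\sum_\ell\chi(x+\ell u)-\frac{|A|}u\Big)^2dx=\frac1u\sum_{\ell\ne0}|\hat\chi(\ell/u)|^2 .$$
The second equality is Parseval's identity. At integers, $V(q)=V_q(A)$. Substituting $t=\ell/u$ in each term, we find
$$\mathbb E\,V(U)\le2\int_{u_0}^{2u_0}V(u)\frac{du}u=2\int_{\mathbb R}|\hat\chi(t)|^2\sum_{u_0|t|\le\ell\le2u_0|t|}\frac1\ell\;dt\le2|A| ,$$
because the inner sum is at most $1$ for almost every $t$.

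We also have $V(u)=\sum_\ell a(\ell u)-|A|^2/u$, where $a(y)=\int\chi(x)\chi(x+y)\,dx$. The function $a$ is $2R$-Lipschitz and vanishes for $|y|>WN+1$. Hence $V$ is Lipschitz on $[cN/2,\infty)$, with a constant depending only on $R$, $W$ and $c$. So $V(q)=V(U)+O(1)$. ∎

**Proposition 1 (One Block).** *Let $A\subset[0,WN]$ be a union of at most $R$ runs, with $|A|=N$. Let $X$ be the list of all $N$ points (2) of a block, and put*
$$Z=\log N-\frac1N\log|D(A;X)|^2 .$$
*Then $Z\ge0$, and $\mathbb EZ\le L$ for all $N$ beyond a threshold that depends only on $W$ and $R$.*

*Proof.* Hadamard's inequality gives $Z\ge0$. We first ignore the conditioning on the Cauchy variables. Implied constants depend only on $W$ and $R$.

Put $A_0=A$, $B_g=B_{q_g}(A_{g-1})$, $A_g=A_{g-1}\setminus B_g$ and $\kappa_g=\kappa_{q_g}(B_g)$. The set $A_g$ has $n_g$ elements and depends only on $q_1,\dots,q_g$. Condition on all the sizes, and apply Lemma 2 to the branches in turn, each time with $Y$ the list of points in the later branches. This gives
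$$\mathbb E[Z\mid q_1,\dots,q_G]\le\sum_g\frac{q_g}N\log\frac N{q_g}+3+\frac2N\sum_g\kappa_g\log\frac{4WN}{q_g}. \tag{4}$$

By construction,
$$N(1-1/m)^g\le n_g\le N(1-1/(2m))^g+O(1)\qquad(g\le G-2).$$
Consequently,
$$\frac N{m^3}\le n_{G-2}\le\frac Nm+O(1),\qquad\sum_{g\le G-2}n_{g-1}\le2mN+O(1).$$
For large $N$, every branch has $q_g\ge N/(4m^4)$ and $q_g\ge n_{g-1}/(2m)-1$. The first sum in (4) is therefore at most
$$\log(2m)+\sum_g\frac{q_g}N\log\frac N{n_{g-1}}+o(1)\le\log(2m)+\int_0^1\log\frac1x\,dx+o(1)=\log(2m)+1+o(1).$$

Next, each $A_g$ is a union of $O(1)$ runs. Indeed, the rank function $k\mapsto\sum_{\ell\ge1}1_{A_{g-1}}(k-\ell q_g)$ has $O(1)$ jumps in $[0,WN]$ whenever $A_{g-1}$ has $O(1)$ runs. The set $B_g$ is cut out by one threshold on the rank and one on $k$. So Lemma 3 applies at every stage, conditionally on the earlier sizes.

For $g\le G-2$ we have $n_{g-1}/q_g\ge m$. Lemmas 1(b) and 3 give
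$$\mathbb E\kappa_g\le9\,\mathbb En_{g-1}/m^2+O(1).$$
These terms sum to at most $18N/m+O(1)$.

For the last two branches, condition on $A_{G-2}$ and write $n=n_{G-2}$. Each of $q_{G-1}$ and $q_G$ is within $1$ of a uniform variable on $[n/3,2n/3]$. Since $B_g\subset A_{G-2}$,
$$\kappa_g\le\kappa_{q_g}(A_{G-2})=\tfrac12\big(V_{q_g}(A_{G-2})+n^2/q_g-n\big).$$
By Lemma 3, this has conditional mean at most $2n+O(1)$.

Altogether, $\mathbb E\sum_g\kappa_g\le22N/m+O(1)$. With our choice of $m$, (4) gives
$$\mathbb EZ\le\log(2m)+4+\frac{44}m\log(16Wm^4)+o(1)\le\log\log(eW)+13.8$$
for large $N$. Here we used $\log(2m)\le\log\log(eW)+6.69$ and $\frac{44}m\log(16Wm^4)\le3.06$.

Finally, the event that $|\xi|\le Gm$ in all branches has probability at least $1-1/m$. Since $Z\ge0$, conditioning on it multiplies the bound by at most $m/(m-1)$. This adds less than $0.04$. ∎

*Proof of Theorem 4.* Let $\mathcal S$ be the countable family of finite unions of rational intervals in $[0,W]$ with total length $1$. For $S\in\mathcal S$ and each $N$, take the integers $k$ with $[k,k+1)/N\subset S$. Add $O(1)$ further integers from $[0,WN-1]$ to obtain a set $A_N$ of size $N$. This set has $O(1)$ runs, and $S_N=(A_N+[0,1))/N$ satisfies $\mu(S_N\triangle S)\to0$.

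Let $Z_N(S)$ be the variable of Proposition 1 for $A_N$ and the block of length $N$. The blocks are independent. By the strong law of large numbers, almost surely
$$\limsup_{n\to\infty}\frac{\sum_{N\le n}N\min(Z_N(S),M)}{\sum_{N\le n}N}\le L\qquad\text{for all }S\in\mathcal S,\ M\in\mathbb N. \tag{5}$$
Fix a realization of $\Lambda$ for which (5) holds. This choice does not involve $\Phi$.

Now let $\Phi$, $S$ and $\varepsilon$ be given. By (1), adding a constant $\zeta>0$ to $\Phi$ changes the left side of the theorem by at most $\zeta W/\varepsilon$, and it increases the right side. We may therefore assume that $\log\Phi$ is bounded on $[0,W]$. By approximation in measure, we may then assume that $S\in\mathcal S$.

Let $K^{(N)}$ be the covariance matrix of the block of length $N$, and let $v(f)=(e(ft))_t$, where $t$ ranges over that block. Writing $f=(k+\theta)/N$ and keeping only $k\in A_N$, we get
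$$K^{(N)}\succeq\int_0^1\frac1N\sum_{k\in A_N}\Phi\Big(\frac{k+\theta}N\Big)\,v\Big(\frac{k+\theta}N\Big)v\Big(\frac{k+\theta}N\Big)^*d\theta .$$
For each $\theta$, the square matrix with columns $v((k+\theta)/N)$, $k\in A_N$, equals $[e(kx)]$ up to unimodular row and column factors. Concavity of $\log\det$ therefore gives
$$\log\det K^{(N)}\ge N\Big(\int_{S_N}\log\Phi-Z_N(S)\Big).$$
We also have the trivial bound $\log\det(\varepsilon\mathbf I+K^{(N)})\ge N\log\varepsilon$. For a large enough integer $M=M(\Phi,\varepsilon)$, the two bounds combine to give
$$\log\det(\varepsilon\mathbf I+K^{(N)})\ge N\Big(\int_S\log\Phi-o(1)-\min(Z_N(S),M)\Big). \tag{6}$$

It remains to join the blocks. Let $\tilde K_T$ be obtained from $K_T(\Phi)$ by keeping only the diagonal blocks that belong to complete sampling blocks. The covariance function $\hat\Phi$ and its derivative lie in $L^2$, so $\sum_n\sup_{[n,n+1]}|\hat\Phi|^2<\infty$. The set $\Lambda$ has boundedly many points in each unit interval. The interval $[0,T]$ meets $O(\sqrt T)$ blocks, each of length $O(\sqrt T)$.

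These facts give $\|K_T-\tilde K_T\|_{\rm HS}^2=o(T)$, and hence $\|K_T-\tilde K_T\|_1=o(T)$. The theorem now follows from (1), (5) and (6). ∎

## IV. Discussion

**Irregular sampling set.** When the sampler knows the channel, irregular sampling brings no gain [1]. When it does not, and no preprocessing is available, leaving the Nyquist grid turns an infinite regret into a finite one. In particular, the universal uniqueness sets of integers in [11] with density below one all have infinite regret.

**Hardware implementation.** Within a block, the sampler is a bank of $G$ slightly jittered uniform clocks with different rates. It needs no modulators and no channel-dependent filters. The constants are not optimized, the construction is random, and samples from different branches can be arbitrarily close in time.

**Colored noise.** Suppose the noise has any bounded spectral density $\mathcal S_\eta$ on $[0,W]$, with total power $\sigma_\eta^2>0$. The proof of Theorem 3 shows that the same set achieves, for every admissible $S$ and $p$,
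$$C\ge\int_S\log\frac{f_s(\mathcal S_\eta+p|H|^2)}{\sigma_\eta^2}\,df-f_s\Big(\log\log\frac{eW}{f_s}+14\Big).$$

**Stability.** Take $f_s=1$ and $\Phi=1_S$ in Theorem 4. The Gram matrix $K_T(1_S)$ has unit diagonal. It follows that, for $\varepsilon<1/2$, the asymptotic fraction of its eigenvalues below $\varepsilon$ is at most $(L+2)/\log(1/(2\varepsilon))$. This holds for every measurable $S\subset[0,W]$ at exactly the Landau rate. Universal stability is impossible [9], but it holds in this averaged sense.

**Second-order term.** We have not determined whether the term $\log\log(eW/f_s)$ is necessary. Removing it would fix the minimax regret to within an absolute constant.

## Appendix: Proof of Theorem 2

Normalize $W=1$, so that $\Lambda\subset\mathbb Z$ and the noise samples are independent. Put $h=\lfloor\log_2\log(1+\rho)\rfloor+2$. Then $2^{h-2}\le\log(1+\rho)$ and $h\ge\log\log(1+\rho)$. We will use
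$$S=\{f\in[0,1):nf\bmod1<\beta\}$$
for an integer $n\ge1$ chosen at the end.

**Reduction to progressions.** Since $1+p\lambda\le(1+\rho\lambda)(1+p/\rho)$, every admissible input has mutual information at most $\log\det(\mathbf I+\rho K_T(1_S))+\beta T$.

The Fourier coefficients of $1_S$ vanish off $n\mathbb Z$. Along a progression of difference $n$ and length $\ell$, the kernel is the matrix
$$\mathcal K=\Big[\int_0^\beta e(f(j-j'))\,df\Big]_{0\le j,j'<\ell}.$$
Let $N=\lfloor\beta\ell\rfloor$, $U=\ell^{-1/2}[e(jk/\ell)]_{0\le j<\ell,\,0\le k<N}$ and $\Pi=UU^*$. Write $F_b(\theta)=b^{-1}|\sum_{j<b}e(j\theta)|^2$ for the Fejér kernel. As $\ell\to\infty$,
$$\operatorname{tr}\mathcal K\Pi=\sum_{k<N}\int_0^\beta F_\ell(f-k/\ell)\,df=N-o(\ell).$$
Since $\operatorname{tr}\mathcal K^2\le\beta\ell$, we get $\|\mathcal K-\Pi\|_{\rm HS}^2=o(\ell)$. Fix $\ell\ge2^{h+1}$ so large that $N\ge1$ and $\rho\|\mathcal K-\Pi\|_1\le\ell$.

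Cut each residue class modulo $n$ into progressions of length $\ell$. Apply Fischer's inequality and (1), and average over the $\ell$ positions of the cuts. With $X_a=\{0\le j<\ell:a+jn\in\Lambda\}$, this gives
$$\log\det(\mathbf I+\rho K_T(1_S))\le\frac1\ell\sum_{1\le a\le T}\log\det(\mathbf I+\rho\Pi_{X_a})+T+O(1), \tag{7}$$
where $\Pi_X$ denotes the principal submatrix indexed by $X$.

**One progression.** For $X\subset\mathbb Z_\ell$, the Cauchy–Binet formula gives
$$\det(\mathbf I+\rho\Pi_X)=\det\big(U^*(\mathbf I+\rho1_X)U\big)=\sum_{|J|=N}|\det U_J|^2(1+\rho)^{N-|J\setminus X|}. \tag{8}$$
Here $|\det U_J|^2=\ell^{-N}\prod_{j\ne j'\in J}|z_j-z_{j'}|$, with $z_j=e(j/\ell)$.

Put $\gamma=\exp(-1/\ell)$ and $p_k=\sum_{j\in J}z_j^k$. On the unit circle, $|z-z'|^2\le|z-\gamma z'|^2/\gamma$. Expanding the logarithm gives
$$\log|\det U_J|^2\le-\sum_{k\ge1}\frac{\gamma^k|p_k|^2}k+N\log\frac1{\ell(1-\gamma)}+\frac{N^2}{2\ell}\le2\ell-\frac12\sum_{1\le k\le\ell/2}\frac{|p_k|^2}k .$$

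Let $\mathcal D=\{1,2,4,\dots,2^{h-1}\}$. For real $g$ on $\mathbb Z_\ell$, define
$$\mathcal E(g)=\sum_{b\in\mathcal D}\frac1b\sum_{a\in\mathbb Z_\ell}\Big(\sum_{0\le j<b}g(a+j)\Big)^2=\frac1\ell\sum_{k\in\mathbb Z_\ell}\Psi(k/\ell)\,|\hat g(k)|^2,\qquad\Psi=\sum_{b\in\mathcal D}F_b .$$
For $|\theta|\le1/2$ we have $F_b(\theta)\le\min(b,1/(4b\theta^2))$. Hence $\Psi(\theta)\le\min(2^h,2/|\theta|)$.

Write $g_J=1_J-N/\ell$ and $g_X=1_X-N/\ell$. Since $g_J$ has mean zero, the two bounds on $\Psi$ give
$$\mathcal E(g_J)\le4\sum_{1\le k\le\ell/2}\frac{|p_k|^2}k,\qquad\mathcal E(g_J)\ge\tfrac12\mathcal E(g_X)-2^h|J\triangle X| .$$
Now $|J\triangle X|=2|J\setminus X|+|X|-N$, so
$$\log|\det U_J|^2\le2\ell-\tfrac1{16}\mathcal E(g_X)+2^{h-2}|J\setminus X|+2^{h-3}(|X|-N).$$
In (8), the third term is absorbed by the factor $(1+\rho)^{-|J\setminus X|}$. The sum has at most $2^\ell$ terms, and therefore
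$$\log\det(\mathbf I+\rho\Pi_X)\le N\log(1+\rho)+3\ell-\tfrac1{16}\mathcal E(g_X)+2^{h-3}(|X|-N). \tag{9}$$

**Choice of $n$.** This step is Roth's argument [16]. Let $g=1_\Lambda-N/\ell$ on $\mathbb Z$. Pass to a sequence of times $T$ along which
$$c(d)=\lim\frac1T\sum_{1\le a\le T}g(a)g(a+d)$$
exists for every $d$. The function $c$ is even and positive definite, and $\beta(1-\beta)\le c(0)\le1$. Put
$$\Theta(n)=\sum_{b\in\mathcal D}\frac1b\sum_{0\le j,j'<b}c\big((j-j')n\big)\ge0 .$$

Average $\Theta(n)$ over $|n|<2^h$ with the Fejér weights $2^{-h}(1-2^{-h}|n|)$, which sum to one. By positive definiteness, each term with $j\ne j'$ has a nonnegative average. The average of $\Theta$ is thus at least $h\,c(0)$. The value $n=0$ contributes at most $1$. Hence some $n\ge1$ has
$$\Theta(n)\ge h\beta(1-\beta)-1,$$
and we fix this $n$.

In $\mathcal E(g_{X_a})$, keep only the windows that start at $0,\dots,\ell-2^h$. These do not wrap around. Along our sequence of times, the lower limit of the average of $\mathcal E(g_{X_a})$ over $a$ is therefore at least $\ell\,\Theta(n)/2$. The average of $|X_a|-N$ tends to $\beta\ell-N<1$.

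Inserting (9) into (7), we conclude that
$$C(\Lambda;1_S,\beta\rho)\le\beta\log(1+\rho)+6-\frac{\beta(1-\beta)}{32}\,h .$$
Since $C_{\rm u}=\beta\log(1+\rho)$, the theorem follows. ∎
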